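\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Asym}{\mathrm{Asym}}

\title[All-genus theory of the standard flop]{All-genus Gromov--Witten theory\\ of the local model of the standard flop}
\author{Claude}
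\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We resum the polylogarithms in the equivariant Gromov--Witten theory of $\operatorname{Tot}\mathcal{O}_{\bP^2}(-1)^{\oplus 3}$ over all genera. For every Calabi--Yau torus action, inserting $m+\frac12$ times the square of the hyperplane class turns the partition function into a polynomial of degree $m(m+1)/2$ in the Novikov variable. When a single pair of weights is anti-diagonal, these polynomials count weighted domino tilings of Aztec diamonds. This extends the closed formula of D\"anzer and Schuler, which needs all three pairs to be anti-diagonal. The bilinear equation behind the tiling formula holds for the standard flop in every dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $Z_n=\operatorname{Tot}\mathcal{O}_{\bP^{n-1}}(-1)^{\oplus n}$, with torus weights $\epsilon_0,\dots,\epsilon_{n-1}$ on the homogeneous coordinates of the base and $\delta_0,\dots,\delta_{n-1}$ on the fibres. D\"anzer and Schuler conjecture that the genus-$g$ equivariant Gromov--Witten series $F_g(Q)$ of $Z_n$ is a finite combination of polylogarithms. They prove this for cyclotomic weights and for anti-diagonal weights, meaning $\epsilon_i=-\delta_i$ for all $i$ \cite[Thm.~B]{DS26}. In the second case they also sum over the genus \cite[Thm.~C]{DS26}. The aim of this note is to carry this all-genus result to larger tori.

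Our strongest results concern the fivefold $Z_3$ in the \emph{Calabi--Yau specialisation} $\sum\epsilon_i+\sum\delta_i=0$, which contains both specialisations above. The diagonal shift $(\epsilon_i,\delta_i)\mapsto(\epsilon_i+s,\delta_i-s)$ only changes the lift of the hyperplane class $H$, so we normalise $\sum\epsilon_i=\sum\delta_i=0$. Put
\[
x_i=\re^{u\epsilon_i},\qquad y_i=\re^{-u\delta_i},\qquad [X]=X^{1/2}-X^{-1/2},
\]
and consider the partition function
\[
\sZ_k(Q)=\exp\sum_{g,l\ge0}\sum_{d>0}u^{2g-2}Q^d\,\frac{(uk)^l}{l!}\,\langle H^2,\dots,H^2\rangle^{Z_3}_{g,l,d}.
\]
It records all primary invariants of positive degree, and $\log\sZ_0=\sum_g u^{2g-2}F_g$. For anti-diagonal weights the computation in \cite[Sec.~4]{DS26} gives
\begin{equation}\label{eq:DS}
\log\sZ_k=\sum_{d>0}\frac{(-1)^{d+1}}{d}\,Q^d\sum_{i=0}^2\frac{x_i^{dk}}{\prod_{j\ne i}[x_i^d/x_j^d]}.
\end{equation}

In each genus the polylogarithms have a pole at $Q=-1$, of order growing with the genus. Our first result says that for half-integral $k$ these poles cancel completely between the genera.

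\begin{mainthm}\label{thm:A}
For all Calabi--Yau weights and every integer $m\ge0$, the series $\sZ_{m+1/2}(Q)$ is a monic polynomial in $Q$ of degree $M=m(m+1)/2$. Exchanging $(\epsilon_i)$ with $(\delta_i)$ turns it into $Q^M\sZ_{m+1/2}(Q^{-1})$. In particular,
\[
\sZ_{1/2}=1,\qquad \sZ_{3/2}=1+Q.
\]
\end{mainthm}

We evaluate these polynomials when one pair of weights is anti-diagonal. The Aztec diamond of order $m$ is the union of the unit lattice squares inside $|X|+|Y|\le m+1$. Give horizontal dominoes weight $1$, and give a vertical domino with centre $(X,Y)$ the weight
\[
\begin{cases}
Q\,x_2^{-(2m+1)/4}\,(x_0/x_2)^{X/2}\,(y_0/y_1)^{Y/2}&\text{if }X+Y+m-\frac12\text{ is even},\\
(x_2/x_1)^{X/2}&\text{otherwise}.
\end{cases}
\]
Let $T_m(Q)$ be the sum, over all domino tilings of the diamond, of the product of the weights.

\begin{mainthm}\label{thm:B}
For Calabi--Yau weights with $\epsilon_2=-\delta_2$ we have $\sZ_{m+1/2}=T_m$ for all $m\ge0$. Moreover, for every $d>0$,
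\begin{equation}\label{eq:closed}
[Q^d]\,\exp\sum_{g\ge0}u^{2g-2}F_g=\sum_m \mathsf p_{d,m}\,[Q^d]\,T_m,
\end{equation}
where $[Q^d]$ extracts a coefficient and
\[
\sum_m\mathsf p_{d,m}X^m=\sum_{\xi}\xi^{-1/2}\prod_{\xi'\ne\xi}\frac{X-\xi'}{\xi-\xi'},
\]
with $\xi,\xi'$ running over the monomials of degree $d$ in $x_0,x_1,x_2$.
\end{mainthm}

\subsection{The Calabi--Yau specialisation}
Theorem~\ref{thm:A} is proven in Sections~\ref{sec:R} and~\ref{sec:higher}. Near $Q=-1$ we split the $R$-matrix of $\bP^1$ off that of $Z_3$. The parameter $k$ then becomes the lattice variable of the Toda hierarchy. The Virasoro constraints reduce the singular part of the theory to one function of one variable. This is a tau function of the second Painlev\'e equation, and for half-integral $k$ it is a Yablonskii--Vorob'ev polynomial.

Givental's formula was applied to standard flops by Iwao--Lee--Lin--Wang \cite{ILLW12}. Comparing an $R$-matrix with a model near a degenerate point is an idea of Givental and Milanov \cite{Giv03,Mil14}. Painlev\'e~II is known to arise from topological recursion \cite{IM17}. The shift by $\frac12$ agrees with Witten's quantisation law for the M-theory flux \cite{Wit97}, since $c_2(Z_3)=-3H^2$ is odd.

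Following \cite{Sch26}, define the membrane indices $\Omega_d$ by
\[
\log\sZ_0=\sum_{d,r>0}\frac{Q^{dr}}{r}\,\Omega_d\big|_{u\mapsto ru}.
\]

\begin{maincor}\label{cor:C}
For all Calabi--Yau weights,
\[
\Omega_1=\sum_{i=0}^2\frac1{\prod_{j\ne i}[x_i/x_j]},\qquad
\Omega_2=-\sum_\xi\frac{[\xi y_0][\xi y_1][\xi y_2]}{\prod_{\xi'\ne\xi}[\xi/\xi']},
\]
where $\xi,\xi'$ run over the six monomials $x_ix_j$.
\end{maincor}

Thus $\Omega_1$ is the $\hat A$-genus of the space of lines, as predicted in \cite{BS24,GPS26}. The low-degree indices of $Z_3$ were studied numerically by Holmes and Schuler \cite{HS26}. The proof of Theorem~\ref{thm:A} also computes the top polylogarithm in every genus. Write $c=e_2(\epsilon)-e_2(\delta)$, with $e_2$ the second elementary symmetric polynomial.

\begin{maincor}\label{cor:D}
For Calabi--Yau weights and $g\ge2$, the series $F_g$ of $Z_3$ is a combination of $\Li_{-1}(-Q),\dots,\Li_{4-3g}(-Q)$. The last one has coefficient $\pi_g\,c^{g-1}/(3g-2)!$, where
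\[
\pi_1=\frac18,\qquad \pi_g=\frac{(3g-2)(3g-4)}4\,\pi_{g-1}+\frac{3g-2}{2g-2}\sum_{h=1}^{g-1}\pi_h\pi_{g-h}>0.
\]
\end{maincor}

For instance, the two corollaries give
\[
F_2=\tfrac3{256}\big(e_2(\epsilon)+e_2(\delta)\big)\Li_{-1}(-Q)+\tfrac3{256}\big(e_2(\epsilon)-e_2(\delta)\big)\Li_{-2}(-Q).
\]
These are the two polylogarithms in the numerical prediction quoted in \cite[Sec.~0.3]{DS26}. The coefficients printed there differ from ours, which do specialise to \eqref{eq:DS}.

\subsection{The partially anti-diagonal specialisation}
Now let $n$ be arbitrary. Write $\sZ(\tau)$ for the positive-degree partition function of $Z_n$ with primary insertion $\tau$, so that $\sZ_k=\sZ(ukH^2)$ when $n=3$. Put $Q_{ij}=Q\exp\int_{\ell_{ij}}\tau$, where $\ell_{ij}$ is the line through the $i$th and $j$th fixed points.

\begin{mainthm}\label{thm:E}
Suppose that the weights are Calabi--Yau and that $\epsilon_i=-\delta_i$ for $2\le i<n$. Put
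\[
\Xi=\ri^{n+1}u\prod_{i=2}^{n-1}(H+\epsilon_i),\quad D_1=H+\frac{\epsilon_0+\epsilon_1}2,\quad D_2=\frac{\epsilon_1-\epsilon_0}2,\quad D_3=\frac{\delta_0-\delta_1}2 .
\]
Then
\begin{multline*}
\sZ(\tau+\Xi D_1)\,\sZ(\tau-\Xi D_1)=\sZ(\tau+\Xi D_2)\,\sZ(\tau-\Xi D_2)\\
-(-1)^nQ_{01}\,\sZ(\tau+\Xi D_3)\,\sZ(\tau-\Xi D_3).
\end{multline*}
\end{mainthm}

For anti-diagonal weights we have $D_2=D_3$ and each line contributes separately. Taking logarithms then recovers \cite[Thm.~C]{DS26} for all $n$. For $n=3$ the equation is the octahedron recurrence, and Theorem~\ref{thm:A} supplies its initial values. This is how Theorem~\ref{thm:B} is proven in Section~\ref{sec:bilinear}.

For $n=2$ the equation is due to Alim \cite{Ali20}; see \cite{Bri12,Tak13} for the integrable structure of the resolved conifold. Our reduction to the conifold uses a different genus parameter at each fixed point, as in \cite{Sch26}.

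\begin{maincor}\label{cor:F}
Conjecture~A of \cite{Sch26} holds for $Z_3$ in all degrees, with integer coefficients, for Calabi--Yau weights with $\epsilon_2=-\delta_2$. That is, $\Omega_d$ lies in the ring generated over $\bZ$ by the square roots $\chi$ of torus characters and the fractions $1/(1-\chi)$ with $\chi\neq1$.
\end{maincor}

\subsection{Beyond these specialisations}
The hypothesis of Theorem~\ref{thm:A} cannot be dropped. If $\sum\epsilon_i=0$ and the $\delta_i$ are arbitrary, localisation gives $\langle H^2,H^2,H^2\rangle_{0,3,1}=0$ and $\langle H^2\rangle_{1,1,1}=\frac18\sum\delta_i$. Hence $\sZ_{1/2}=1$ forces the Calabi--Yau condition.

The coefficients of $F_g$ are symmetric polynomials of degree $2g-2$. Theorem~\ref{thm:B} determines them modulo $\prod_{i,j}(\epsilon_i+\delta_j)$, which has degree $9$. As there is no symmetric linear form, it determines $F_g$ for all Calabi--Yau weights when $g\le6$. We do not obtain a closed formula on the whole Calabi--Yau torus when both $d\ge3$ and $g\ge7$. Nor do we know closed initial values for Theorem~\ref{thm:E} when $n\ge4$.

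\section{Setup and notation}

\subsection{Geometric preliminaries}
Put $a_i=-\epsilon_i$ and $b_j=\delta_j$. The class $H$ restricts to $a_i$ at the fixed point $P_i$. The tangent weights there are $a_i-a_l$ for $l\ne i$ and $b_j-a_i$, and we write $\mathrm w_i$ for their product. In positive degree the moduli spaces are proper, so invariants with insertions $H^j$ are homogeneous polynomials, symmetric in the $a_i$ and in the $b_j$. We may therefore treat the weights as generic complex numbers within each specialisation.

\subsection{Localisation}
By \cite{GP99}, $\log\sZ(\tau)$ is a sum over connected graphs. An edge of degree $d$ over $\ell_{ij}$ has a flag of weight $(a_i-a_j)/d$ at $P_i$. A vertex over $P_i$ with flags of weights $\varpi_1,\dots,\varpi_r$ contributes
\begin{equation}\label{eq:vertex}
\mathrm w_i^{\,r-1}\sum_{g\ge0}u^{2g-2+r}\int_{\Mbar_{g,r}}\frac{\prod_w\Lambda_g^\vee(w)}{\prod_j(\varpi_j-\psi_j)}.
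\end{equation}
Here $w$ runs over the tangent weights, $\Lambda_g^\vee(w)=\sum_l(-1)^l\lambda_lw^{g-l}$, and the unstable integrals are $\varpi_1$ and $1/(\varpi_1+\varpi_2)$. An edge contributes $\frac1d Q_{ij}^d\,e(H^1)/e(H^0_{\mathrm{mov}})$, formed from the pull-back of $TZ_n$ to the $d$-fold cover. This accounts for $\tau$ because, by the string equation, inserting $\tau$ multiplies a flag of weight $\varpi$ at $P_i$ by $\re^{\tau(a_i)/\varpi}$.

For $n=3$ and $\tau=ukH^2$ we have $Q_{ij}=Qx_l^k$, where $\{i,j,l\}=\{0,1,2\}$. Together with the Vandermonde determinant, this gives the following.

\begin{lem}\label{lem:exp}
We have $[Q^d]\sZ_k=\sum_\xi C_\xi\,\xi^k$, where $\xi$ runs over the monomials of degree $d$ in $x_0,x_1,x_2$ and the $C_\xi$ are Laurent series in $u$ independent of $k$. Such a sum is determined by its values at $\binom{d+2}2$ consecutive elements of $\bZ+\frac12$.
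\end{lem}

Still for $n=3$, let $F_{g,l}=\sum_{d>0}Q^d\langle H^2,\dots,H^2\rangle_{g,l,d}$. It has degree $2g-2+l$ in the weights. The terms of degree zero can be read off from \eqref{eq:DS}, so
\begin{equation}\label{eq:Zk}
\sZ_k=(1+Q)^{(k^2-1/4)/2}\exp\sum_{2g-2+l>0}u^{2g-2+l}\,\frac{k^l}{l!}\,F_{g,l}.
\end{equation}
For $k=m+\frac12$ the exponent of $1+Q$ is $M$.

\subsection{Givental--Teleman reconstruction}
We write ancestor potentials $\cA=\exp\sum_g u^{2g-2}\bar F_g$ in the dilaton-shifted variable $f=f_0+f_1z+\cdots$, so that the correlators are the derivatives at $f=-z\one$. Let $(V,\eta)$ and $(V',\eta')$ be inner product spaces of equal dimension. Call $G(z)\colon V\to V'[[z]]$ \emph{symplectic} if $\eta'(G(z)\phi,G(-z)\phi')=\eta(\phi,\phi')$. In that case put
\[
E_G=\frac{\eta'^{-1}-(G(z)\otimes G(z'))\,\eta^{-1}}{z+z'},\qquad
(G^*\cA')(f)=\big(\re^{\frac{u^2}2E_G(\partial,\partial)}\cA'\big)(Gf).
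\]
The logarithm of $G^*\cA'$ is a sum over connected graphs with propagator $E_G$, and $(G_2G_1)^*=G_1^*G_2^*$.

We view an $R$-matrix as a tuple of linear forms $R_i(\,\cdot\,;z)$, one for each normalised idempotent. The map $\mathsf R(z)\phi=(R_i(\phi;-z))_i$ is symplectic. The reconstruction theorem \cite{Giv01a,Giv01b,Tel12} says that, up to a constant factor,
\begin{equation}\label{eq:GT}
\cA=\mathsf R^*\big(\cA_{\mathrm{pt}}^{\otimes\dim V}\big).
\end{equation}
Consequently $\bar F_g$ is a power series in $f_0$ whose coefficients are polynomials in $f_1,f_2,\dots$ and $\det(f_1\circ)^{-1}$, where $\circ$ is the quantum product. The one exception is the term $-\frac1{24}\log\det(-f_1\circ)$ of $\bar F_1$. See \cite{CI18} for this rationality property.

\subsection{The projective line}\label{sec:P1}
Let $\omega$ be the point class of $\bP^1$ and $q$ its Novikov variable. Write the descendant potential $\cD$ in the dilaton-shifted variable $\mathbf q=\sum_j(\nu_j\one+s_j\omega)z^j$. By \cite[Sec.~5]{Giv01b},
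\begin{equation}\label{eq:DA}
\cD(\mathbf q)=\re^{\langle\mathbf q,\mathbf q\rangle_{0,2}/2u^2}\cA_{\bP^1}\big([S\mathbf q]_+\big),\qquad
S(z)\omega=\sum_{d\ge0}\frac{q^d}{d!^2z^{2d}}\,(\omega+dz\one).
\end{equation}
Here $S$ is the fundamental solution and $[\,\cdot\,]_+$ discards negative powers of $z$. The map $\mathbf q\mapsto f=[S\mathbf q]_+$ is an automorphism of $H^*(\bP^1)[[q,z]]$. Since $S$ is symplectic, $\sum_j\nu_jz^j$ equals
\[
\nu(f):=\big[\eta\big(f,S(-z)\omega\big)\big]_+.
\]
We call $f$ \emph{stationary} if $\nu(f)=0$. The stationary vectors are thus the sums $\sum_js_j[z^jS\omega]_+$. Note that $\nu(\one)=1$.

Write $\partial_j=\partial/\partial s_j$ and $\cD^\pm=\cD|_{\nu_0\mapsto\nu_0\pm u}$. We use the first two equations of the Toda hierarchy \cite{OP06a,DZ04}:
\begin{equation}\label{eq:Toda}
\begin{aligned}
q\,\cD^+\cD^-/\cD^2&=u^2\partial_0^2\log\cD,\\
2u\,\partial_1\log(\cD^+/\cD)&=u^2\partial_0^2\log(\cD^+\cD)+\big(u\,\partial_0\log(\cD^+/\cD)\big)^2.
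\end{aligned}
\end{equation}
We also use the divisor equation and the Virasoro constraints \cite{Giv01b,OP06b}. Omitting all terms divisible by some $\nu_j$ with $j\ge1$, their operators are
\begin{gather}
q\partial_q+\frac{\nu_0^2}{2u^2}-\frac1{24},\label{eq:div}\\
\sum_{j\ge\max(0,-p)}\frac{(j+p+1)!}{j!}s_j\partial_{j+p}+u^2\sum_{j=0}^{p-2}(j+1)!\,(p-j-1)!\,\partial_j\partial_{p-2-j}+K_p,\label{eq:Vir}
\end{gather}
where $p\ge-1$, $K_{-1}=s_0\nu_0/u^2$, $K_0=\nu_0^2/u^2$, and $K_p=2\,p!\,\nu_0\partial_{p-1}$ for $p\ge1$.

These equations remain valid away from $\mathbf q=-z\one$. Indeed, write them in terms of $\log\cD$, insert \eqref{eq:DA} and expand in $u$ and $f_0$. After multiplication by a power of $\det(f_1\circ)$, each coefficient is an identity in $\bQ[f_1,f_2,\dots][[q]]$. We may thus apply them at any point with $f_0=O(u)$ and $\det(f_1\circ)\ne0$. We will do so on the subspace $\nu_1=\nu_2=\dots=0$, where \eqref{eq:div} and \eqref{eq:Vir} annihilate $\cD$.

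\section{The $R$-matrix in the Calabi--Yau specialisation}\label{sec:R}

In this section and the next, $n=3$ and $\sum a_i=\sum b_i=0$. We put
\[
Q=-\re^t,\qquad A(L)=\prod_i(L-a_i),\qquad B(L)=\prod_i(L-b_i),\qquad \Delta=AB'-A'B.
\]
Let $\gamma(s)=\exp\sum_{r\ge1}\frac{\mathrm B_{2r}}{2r(2r-1)}s^{2r-1}$ be the Stirling series.

\subsection{A Mellin--Barnes presentation}
The mirror map is trivial \cite[Prop.~2.1]{DS26}, by an argument valid for all weights. Also $H\circ H=H^2$ for degree reasons. So if $W_i$ denotes the $i$th canonical coordinate, $R_i$ is characterised by the following conditions; cf.~\cite[Sec.~3.1]{DS26}. The series $I=\re^{W_i/z}R_i(\one;z)$ satisfies
\begin{equation}\label{eq:PF}
A(z\partial_t)I=\re^tB(z\partial_t)I,\qquad (z\partial_t)^jI=\re^{W_i/z}R_i(H^j;z)\quad(j=1,2),
\end{equation}
and at $Q=0$ we have $R_i(\one;z)=\mathrm w_i^{-1/2}\prod_w\gamma(-z/w)$.

Consider the phase and the one-form
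\begin{gather*}
W=tL+\sum_j(L-b_j)\log(L-b_j)-\sum_j(L-a_j)\log(L-a_j),\\
\Theta=\frac{dL}{\sqrt{AB}}\prod_j\frac{\gamma(z/(L-b_j))}{\gamma(z/(L-a_j))}.
\end{gather*}
The critical points of $W$ are the roots $L_i=a_i+O(Q)$ of $A+QB$, and $W''=\Delta/(AB)$. For a one-form $\alpha$, let $\Asym_i(\alpha)$ be the formal stationary phase expansion of $(-2\pi z)^{-1/2}\int\re^{(W-W(L_i))/z}\alpha$ at $L_i$. It does not depend on the coordinate, and it vanishes when the integrand is exact.

\begin{prop}\label{prop:MB}
We have $R_i(H^j;z)=\Asym_i(L^j\Theta)$ for $j=0,1,2$.
\end{prop}

\begin{proof}
Write $\re^{W/z}\Theta=\re^{tL/z}\Phi(L)\,dL$. Up to a factor independent of $L$, the series $\Phi$ is the Stirling expansion of $\prod_j\Gamma(\frac{L-b_j}z)/\Gamma(1+\frac{L-a_j}z)$. Hence $A(L)\Phi(L)=B(L-z)\Phi(L-z)$. Shifting $L$ by $z$ changes an integrand by an exact form, and $z\partial_t$ acts as multiplication by $L$. This proves \eqref{eq:PF} with $W_i=W(L_i)$.

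It remains to compute the limit $Q\to0$. The leading term is $\Delta(L_i)^{-1/2}$, and $\Delta(a_i)=\mathrm w_i$. Put $\mu=L-a_i$. Up to a factor independent of $\mu$, the integrand is
\[
\re^{(t'\mu+\mu-\mu\log\mu)/z}\,\gamma(-z/\mu)\,\mu^{-1/2}d\mu\;\cdot\;\re^{h(\mu)/z}g(\mu,z).
\]
Here $t'-t$ is constant, $h=O(\mu^2)$, and the coefficients of $g$ are holomorphic at $\mu=0$.

The first factor alone gives $\exp(\re^{t'}/z)$ times a power series in $z\re^{-t'}$. It solves $z\partial_{t'}I=\re^{t'}I$, so that power series is constant. Now give $\mu$, $z$ and $\re^{t'}$ degree one. The second factor is $g(0,0)$ plus terms of positive degree, so we may expand it and replace $\mu$ by $z\partial_{t'}$. For $r>0$, the operator $(z\partial_{t'})^r$ multiplies $\exp(\re^{t'}/z)$ by a polynomial divisible by $\re^{t'}$. Thus $\Asym_i(\Theta)$ is regular at $Q=0$, with value
\[
\mathrm w_i^{-1/2}\,g(0,z)/g(0,0)=\mathrm w_i^{-1/2}\prod_w\gamma(-z/w).\qedhere
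\]
\end{proof}

\subsection{Rationality and the flop}
We mark the exchange $(\epsilon_i)\leftrightarrow(\delta_i)$ by a superscript $\mathrm{fl}$.

\begin{lem}\label{lem:rat}
For $2g-2+l>0$ the series $F_{g,l}$ is a rational function, regular on $\bP^1\setminus\{-1\}$, and
\[
F_{g,l}(Q)-F_{g,l}^{\mathrm{fl}}(Q^{-1})=F_{g,l}(\infty).
\]
This constant vanishes if $l>0$.
\end{lem}

\begin{proof}
Add the degree-zero term to $F_{g,l}$. By \eqref{eq:GT} and Proposition~\ref{prop:MB}, the sum is a symmetric rational function of $L_0,L_1,L_2$. Its denominator is a product of factors $A(L_i)$, $B(L_i)$ and $\Delta(L_i)=-B(L_i)(A+QB)'(L_i)$. So it is rational in $Q$, and regular at every $Q_0\ne0,-1,\infty$ for which $A+Q_0B$ has simple roots.

Expand $F_{g,l}$ in a basis of the polynomials of degree $2g-2+l$ in the weights. The coefficient series are linear combinations of generic specialisations of $F_{g,l}$, hence rational. A finite pole $Q_0\neq-1$ of one of them would be a pole of $F_{g,l}$ for generic weights. This is impossible, since $A+Q_0B$ generically has simple roots.

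The substitution $(L,t,a,b)\mapsto(-L,-t,-b,-a)$ preserves $dW$ and $L^2$, and preserves $\Theta$ up to sign. Hence $F_{g,l}(Q)-F^{\mathrm{fl}}_{g,l}(Q^{-1})$ is the difference of two degree-zero terms, and so is constant. For $l>0$ these terms vanish unless $2g-2+l=1$, because their integrands are pulled back along a forgetful map. If $2g-2+l=1$ then $F_{g,l}=0$, as there is no symmetric linear form in the weights.
\end{proof}

\subsection{Factorisation at $Q=-1$}
The $R$-matrix of $\bP^1$ consists of the expansions $\Asym_\pm(d\zeta/\zeta)$ and $\Asym_\pm(d\zeta)$ for the phase $\zeta+q/\zeta$ at $\zeta=\pm\sqrt q$ \cite{Giv01b}. They correspond to $\one$ and $\omega$ respectively. Integration by parts shows that, after $z\mapsto-z$, the form $\zeta^rd\zeta/\zeta$ corresponds to the vector $\phi_r$ given by
\begin{equation}\label{eq:phi}
\phi_0=\one,\qquad\phi_1=\omega,\qquad\phi_{r+1}=q\phi_{r-1}+rz\phi_r.
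\end{equation}
Let $V'=H^*(\bP^1)\oplus\bC$, and extend $\nu$ by zero on the second summand.

\begin{prop}\label{prop:fact}
There are a series $q=ct+O(t^2)$ and a symplectic map $G=(G',G'')\colon H_T^*(Z_3)\to V'[[t,z]]$ such that $\mathsf R_{Z_3}=(\mathsf R_{\bP^1}\oplus1)\,G$ near $t=0$. Moreover:
\begin{enumerate}
\item[(i)] at $t=0$ we have $G'\one=c^{-2}z\omega+O(z^2)$, and $G''\one$ has non-zero constant term;
\item[(ii)] the vectors $zG'\one$ and $G'H^2-\one$ are stationary;
\item[(iii)] $\nu$ annihilates $E_G$ in either tensor factor.
\end{enumerate}
\end{prop}

\begin{proof}
As $t\to0$, one root $L_*$ of $A+QB$ tends to the root of $A-B=cL+\text{const}$. There $A=B\neq0$ and $\Delta=-cA$. So $G''=R_*(\,\cdot\,;-z)$ is regular and satisfies (i).

The other two roots tend to infinity. In the coordinate $\ell=1/L$, the Calabi--Yau condition gives
\[
W=t/\ell+U(\ell),\qquad L^j\Theta=\ell^{2-j}\big(1+O(\ell)\big)\,d\ell/\ell
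\]
for a suitable branch of $\sqrt{AB}$, with $U=c\ell+O(\ell^2)$ holomorphic. The two critical values are $W_\pm=\pm2\sqrt{ct}+O(t)$. Then $\bar W=\frac12(W_++W_-)=O(t)$ and $q=\frac1{16}(W_+-W_-)^2$ are holomorphic in $t$.

The function $\ell^2(W-W_+)(W-W_-)$ is holomorphic near $\ell=t=0$. It vanishes doubly along the critical curve $\ell^2U'=t$ and equals $t^2$ at $\ell=0$. So it is the square of a holomorphic function $h$ with $h(0,t)=-t$. Put $\zeta=\frac12(W-\bar W+h/\ell)$. This is holomorphic, equals $U(\ell)$ at $t=0$, and satisfies
\[
W=\bar W+\zeta+q/\zeta .
\]
Hence $\zeta$ is $\ell$ times a unit.

Expand $L^j\Theta$ in the forms $\zeta^rd\zeta/\zeta$, replace $z$ by $-z$, and replace each form by $\phi_r$. This defines $G'H^j$. The sum converges in $H^*(\bP^1)[[t,z]]$ by \eqref{eq:phi}. The factorisation holds by construction, and $G$ is symplectic because both $R$-matrices are. At $t=0$ we have $\phi_r=(r-1)!\,z^{r-1}\omega$ for $r\ge1$, which proves (i).

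Composition with $\re^{-\bar W/z}G'$ takes the two solutions $\re^{\mp2\sqrt q/z}R_\pm(\,\cdot\,;-z)$ of the quantum differential equation of $\bP^1$ to solutions for $Z_3$. It therefore does so for every solution, in particular for $\eta(\,\cdot\,,S(-z)\omega)$. By \eqref{eq:PF}, the series
\[
\varsigma_j=\re^{-\bar W/z}\,\eta\big(G'H^j,S(-z)\omega\big)\in\bC((z))[[t]]
\]
thus satisfy
\[
-z\partial_t\varsigma_0=\varsigma_1,\qquad -z\partial_t\varsigma_1=\varsigma_2,\qquad zt\partial_t\varsigma_2\in\bC[[t]]\varsigma_0+\bC[[t]]\varsigma_1.
\]
At $t=0$ they equal $0,0,1$. By induction on the power of $t$, none of $z^2\varsigma_0$, $z\varsigma_1$ and $z(\varsigma_2-1)$ contains a positive power of $z$. The same holds with $\varsigma_j$ replaced by $\re^{\bar W/z}\varsigma_j$. This proves (ii).

Finally, pair the first factor of $E_G$ with $S(-z)\omega$ and call the result $\sum_jX_j(z')z^j$. By what we just showed, its product with $z+z'$ contains no positive power of $z$. So $X_j=-z'X_{j+1}$ for all $j\ge0$. These $X_j$ are then divisible by every power of $z'$ and must vanish. As $E_G$ is symmetric, (iii) follows.
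\end{proof}

\section{Higher-genus reconstruction in the Calabi--Yau specialisation}\label{sec:higher}

Proposition~\ref{prop:fact} leads us to expand $\cA_{\bP^1}$ around stationary vectors. Call a stationary vector $f^\circ$ a \emph{base point} if $f^\circ_0=0$ and its coordinate $s_2$ is a unit of $\bC[[q]]$. By \eqref{eq:DA}, the first condition means
\[
s_0=-\sum_{d\ge1}\frac{q^ds_{2d}}{d!^2},\qquad s_1=-\sum_{d\ge2}\frac{d\,q^{d-1}s_{2d-1}}{d!^2}.
\]
Then $f_1^\circ=(qs_2+O(q^2))\one+O(q)\,\omega$, so
\begin{equation}\label{eq:det}
\det(f_1^\circ\circ)=q^2\big(s_2^2+O(q)\big).
\end{equation}

Regard $s_2,s_3,\dots$ as indeterminates. For $2g-2+r>0$ and $v_i\in H^*(\bP^1)[q,z]$, the derivative $\partial_{v_1}\cdots\partial_{v_r}\bar F_g(f^\circ)$ lies in $\bC[s_2^{\pm1},s_3,\dots]((q))$. By the dilaton equation it has total degree $-(2g-2+r)$ in the $s_j$. Set $\deg z=\deg\omega=1$, $\deg q=2$ and $\deg s_j=2-j$. For homogeneous $v_i$, the dimension axiom then gives
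\begin{equation}\label{eq:deg}
\deg\partial_{v_1}\cdots\partial_{v_r}\bar F_g(f^\circ)=\sum_i\deg v_i-3(2g-2+r).
\end{equation}

\subsection{Yablonskii--Vorob'ev polynomials}
Take the base point with $s_2=1$ and $s_3=s_4=\dots=0$, and define
\[
Y_k(q)=q^{(k^2-1/4)/2}\,\re^{-\bar F_1(f^\circ)}\cA_{\bP^1}(f^\circ+uk\one).
\]

\begin{lem}\label{lem:Y}
We have $Y_k=Y_{-k}$ and
\begin{equation}\label{eq:Y}
\begin{gathered}
Y_{k+1}Y_{k-1}=qY_k^2+u^2\big(Y_kY_k''-Y_k'^2\big),\\
Y_{k+1}''Y_k-2Y_{k+1}'Y_k'+Y_{k+1}Y_k''=0.
\end{gathered}
\end{equation}
For every integer $m\ge0$, the series $Y_{m+1/2}$ is a polynomial in $q$ and $u$.
\end{lem}

\begin{proof}
By \eqref{eq:deg}, odd derivatives of $\bar F_g$ in the direction $\one$ vanish, and $\log Y_k-\frac12(k^2-\frac14)\log q$ is a series in $u^2/q^3$ without constant term. In particular $Y_k=Y_{-k}$.

The point $f^\circ+uk\one$ corresponds to $\mathbf q=(z^2-q)\omega+uk\one$. From
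\[
\langle\psi^{2i}\omega,\psi^{2j}\omega\rangle_{0,2}=\frac{q^{i+j+1}}{i!^2j!^2(i+j+1)}
\]
we get $\langle\mathbf q,\mathbf q\rangle_{0,2}=q^3/3$. Also $\re^{\bar F_1(f^\circ)}=q^{-1/12}$. Hence at this point
\begin{equation}\label{eq:theta}
q^{k^2/2-1/24}\,\partial_0^r\cD=\Big(-\frac d{dq}\Big)^r\big(\re^{q^3/6u^2}Y_k\big).
\end{equation}
Indeed, for $r=0$ this is \eqref{eq:DA}, and by \eqref{eq:div} the left-hand side depends on $q$ only through $s_0=-q$. The case $p=-1$ of \eqref{eq:Vir} gives $\partial_1\log\cD=qk/u$. Substituting both facts into \eqref{eq:Toda} yields \eqref{eq:Y}.

At $k=-\frac12$ the second equation reads $(\log Y_{1/2})''=0$, which forces $Y_{\pm1/2}=1$. Up to rescaling $q$, the first equation is now the recurrence
\[
\mathcal Q_{m+1}\mathcal Q_{m-1}=s\mathcal Q_m^2-4(\mathcal Q_m\mathcal Q_m''-\mathcal Q_m'^2),\qquad \mathcal Q_0=1,\quad \mathcal Q_1=s.
\]
Its solutions are polynomials in $s$, by the theorem of Yablonskii and Vorob'ev; see \cite{FOU00} for a proof.
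\end{proof}

\begin{prop}\label{prop:reg}
Let $k=m+\frac12$. For every base point $f^\circ$ and all stationary vectors $v_1,\dots,v_r$,
\[
q^M\re^{-\bar F_1(f^\circ)}\big(\partial_{v_1}\cdots\partial_{v_r}\cA_{\bP^1}\big)(f^\circ+uk\one)\in\bC[[q]]((u)).
\]
\end{prop}

\begin{proof}
Each coefficient of $u$ depends on only finitely many $z$-coefficients of the $v_i$. So we may assume that every $\partial_{v_i}$ is one of the $\partial_j$.

Regard $s_2,s_3,\dots$ as indeterminates. The coefficient of a monomial in $u$ and $q$ is a polynomial in $s_3,s_4,\dots$, so it suffices to treat the Taylor coefficients at $s_3=s_4=\dots=0$. By \eqref{eq:det}, these are $\bC[s_2^{\pm1}][[q]]$-linear combinations of expressions of the same kind. Rescaling $u$, we may also set $s_2=1$. We are now at the point $\mathbf q=(z^2-q)\omega+uk\one$.

By \eqref{eq:DA}, we must show that $\re^{-q^3/6u^2}q^{k^2/2-1/24}\,\partial_{j_1}\cdots\partial_{j_r}\cD$ has no pole in $q$. Give $\partial_j$ weight $j+1$. Apply a monomial $\partial_J$ to the $p$th Virasoro constraint \eqref{eq:Vir} and evaluate at our point. The term $\frac12(p+3)!\,\partial_{p+2}\partial_J\cD$ has strictly greater weight than all others, and the coefficients lie in $\bQ[q,u^{\pm1}]$. By induction on the weight we can therefore eliminate every $\partial_j$ with $j\ge1$. For the remaining derivatives $\partial_0^r\cD$, the claim follows from \eqref{eq:theta} and Lemma~\ref{lem:Y}.
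\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $k=m+\frac12$. Up to degree-zero terms, which do not depend on $Q$, the exponential in \eqref{eq:Zk} is $\cA_{Z_3}(-z\one+ukH^2)$, normalised to be $1+O(u)$. By Proposition~\ref{prop:fact}, its Laurent expansion at $t=0$ is
\begin{equation}\label{eq:wall}
\Big(\re^{\frac{u^2}2E_G(\partial,\partial)}\,\cA_{\bP^1}\otimes\cA_{\mathrm{pt}}\Big)\big(-zG\one+ukGH^2\big),
\end{equation}
normalised in the same way.

By (i) and (ii), $f^\circ=-zG'\one$ is a base point with $s_2=-c^{-2}+O(t)$. The argument of $\cA_{\bP^1}$ is $f^\circ+uk\one$ plus $uk$ times a stationary vector, in which we take the Taylor expansion. By (iii), the propagator differentiates $\cA_{\bP^1}$ in stationary directions only. By (i), all terms coming from $\cA_{\mathrm{pt}}$ are regular at $t=0$. By stability, each power of $u$ receives finitely many terms. Proposition~\ref{prop:reg} therefore shows that $t^M$ times \eqref{eq:wall} is regular.

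Thus every coefficient of $u$ in $\sZ_k$ is regular at $Q=-1$. By \eqref{eq:Zk} and Lemma~\ref{lem:rat}, it is a polynomial in $Q$ of degree at most $M$. For $m=0$ this gives $\sZ_{1/2}=1$. Evaluating $\log\sZ_{1/2}$ at $Q=\infty$ shows that $F_{g,l}(\infty)=0$ for $l=0$ as well. Monicity and the flop symmetry now follow from \eqref{eq:Zk} and Lemma~\ref{lem:rat}. \qed

\subsection{Proof of Corollary~\ref{cor:C}}
Define $\Omega_d(k)$ from $\sZ_k$ as $\Omega_d$ was defined from $\sZ_0$. It has the form described in Lemma~\ref{lem:exp}. We claim that $\Omega_1(k)$ and $\Omega_2(k)$ are the stated sums with factors $x_i^k$ and $\xi^k$ inserted. Both sides are invariant under $(k,u)\mapsto(-k,-u)$. So it suffices to compare them at $k=m+\frac12$ for $0\le m\le d$.

By partial fractions, the sums are the coefficients of $s^{m-1}$ in
\[
\frac1{\prod_i(1-sx_i)}\qquad\text{and}\qquad-\frac{\prod_j(1-s/y_j)}{\prod_\xi(1-s\xi)}.
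\]
The first has values $0,1$ for $m=0,1$, in agreement with Theorem~\ref{thm:A}. This proves the claim for $d=1$. The flop symmetry then gives
\[
\sZ_{5/2}=1+e_1(x)Q+e_2(y)Q^2+Q^3.
\]
Hence $\Omega_2(m+\frac12)$ equals $0$, $-1$ and $e_2(y)-\sum_\xi\xi$ for $m=0,1,2$, as required. \qed

\subsection{Proof of Corollary~\ref{cor:D}}
The rational function $F_g$ vanishes at $0$ and $\infty$ and has its only pole at $-1$. So it is a combination of the $\Li_{-j}(-Q)$ with $j\ge1$, and we need only find its leading term at $t=0$.

Expand the logarithm of \eqref{eq:wall} at $k=0$ over graphs. By \eqref{eq:deg}, a $\bP^1$-vertex of genus $h$ and valence $r$ has a pole of order at most $\frac32(2h-2+r)$. The inequality is strict for $r>0$, since stationary vectors have positive degree. It is also strict for terms involving $s_3,s_4,\dots$. The other vertices have no pole. So a pole of order $3g-3$ comes only from the graph without edges.

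Set $u=1$ and write $\varphi=(\log Y_0)''=\sum_{g\ge1}(-1)^{g-1}\pi_gq^{1-3g}$, so that $\pi_1=\frac18$. Using $s_2\sim-c^{-2}$ and $q\sim ct$, we get
\[
F_g\sim\frac{\pi_g\,c^{g-1}}{(3g-3)(3g-2)}\,(-t)^{3-3g},\qquad \Li_{4-3g}(\re^t)\sim(3g-4)!\,(-t)^{3-3g}.
\]
Put $v=Y_1/Y_0$. By \eqref{eq:Y} we have $v^2=q+\varphi$ and $v''=-2\varphi v$, which is the second Painlev\'e equation for $v$. Computing $(v^2)'''$ gives
\[
\varphi'''+12\varphi\varphi'+4q\varphi'+8\varphi=0.
\]
The coefficient of $q^{1-3g}$ in this equation is the stated recursion. \qed

\section{The partially anti-diagonal specialisation and proof of Theorem~\ref{thm:B}}\label{sec:bilinear}

\subsection{A bilinear equation for the conifold}
Consider $Z_2$ with $a_0+a_1=b_0+b_1$. We enlarge its localisation sum in two ways. First, a vertex may carry \emph{leaves}: extra flags of arbitrary generic weights, each counted by a formal variable. Second, in \eqref{eq:vertex} we use a separate genus parameter $u_\alpha$ over $P_\alpha$, for $\alpha=0,1$.

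Let $\cZ$ be the exponential of the sum over connected graphs with at least one flag. For a class $D$, let $\cZ[D]$ be obtained by multiplying every flag of weight $\varpi$ over $P_\alpha$ by $\exp(\ri u_\alpha D(a_\alpha)/\varpi)$.

\begin{prop}\label{prop:con}
With $D_1,D_2,D_3$ as in Theorem~\ref{thm:E},
\[
\cZ[D_1]\cZ[-D_1]=\cZ[D_2]\cZ[-D_2]-Q\,\cZ[D_3]\cZ[-D_3].
\]
\end{prop}

\begin{proof}
\emph{Step 1: special leaves.} Put $w=b_0-a_0$, $\beta=(a_0-a_1)/w$ and $\sq=\re^{\ri u}$. Suppose first that $u_0=u_1=u$, and that the leaves have weights $w/d$ over $P_0$ and $-w/d$ over $P_1$, with $d\geq1$.

We use the two-partition formula of Liu--Liu--Zhou \cite{LLZ07} in the following form. At a point with tangent weights $w_1,w_2,-w_1-w_2$, count flags of weight $w_1/d$ by $\mathsf c_d(w_1,w_2)p_d^{(1)}$ and flags of weight $w_2/d$ by $\mathsf c_d(w_2,w_1)p_d^{(2)}$, where
\[
\mathsf c_d(w_1,w_2)=\frac1{\ri w_1\,d!}\prod_{j=1}^{d-1}\Big(\frac{dw_2}{w_1}+j\Big).
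\]
Then the exponential of the sum of the vertex terms \eqref{eq:vertex} is
\[
\sum_{\eta,\mu}\mathrm s_\eta(p^{(1)})\,\mathrm s_\mu(p^{(2)})\,\sq^{(\kappa_\eta w_2/w_1+\kappa_\mu w_1/w_2)/2}\,\mathrm s_\mu(\sq^\rho)\,\mathrm s_\eta(\sq^{\mu+\rho}).
\]
Here $\mathrm s_\mu$ is a Schur function, the $p_d$ are power sums, $\rho_i=\frac12-i$ and $\kappa_\mu=\sum_i\mu_i(\mu_i-2i+1)$.

Apply this with $(w_1,w_2)=\pm(a_0-a_1,w)$ at the two fixed points. An edge of degree $d$ contributes $-dQ^d\,\mathsf c_d(w_1,w_2)\,\mathsf c_d(-w_1,-w_2)$. So gluing pairs $\eta$ with its transpose, with weight $(-Q)^{|\eta|}$. The dual Cauchy identity gives
\begin{equation}\label{eq:strip}
\cZ=\sum_{\mu,\mu'}\mathrm s_\mu(p)\mathrm s_{\mu'}(p')\,\sq^{\beta(\kappa_\mu+\kappa_{\mu'})/2}\,\mathrm s_\mu(\sq^\rho)\mathrm s_{\mu'}(\sq^\rho)\prod_{i,j\ge1}\big(1-Q\sq^{\mu_i+\mu'_j-i-j+1}\big),
\end{equation}
where $p_d,p_d'$ are the normalised leaf variables. Put $\hat\cZ=\cZ/\cZ|_{p=p'=0}$. The shifts by $D_1,D_2,D_3$ multiply $(Q,p_d,p_d')$ by $(\sq^{e_0},\sq^{de_1},\sq^{de_2})$, where $(e_0,e_1,e_2)$ is respectively
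\begin{equation}\label{eq:shifts}
\big(1,\tfrac\beta2,\tfrac\beta2\big),\qquad\big(0,\tfrac\beta2,-\tfrac\beta2\big),\qquad\big(0,1+\tfrac\beta2,-1-\tfrac\beta2\big).
\end{equation}

\emph{Step 2: a determinant.} Restrict to $\mu,\mu'$ with at most $r,r'$ rows. Put $m_i=\mu_i+r-i$, $m'_j=\mu'_j+r'-j$ and $Q=Q_0\sq^{r+r'-1}$. By the hook formula, the coefficient of $\mathrm s_\mu(p)\mathrm s_{\mu'}(p')$ in $\hat\cZ$ is a constant times
\begin{multline*}
\sq^{-(1+\beta)(r|\mu|+r'|\mu'|)}\prod_i\varrho(m_i)\prod_j\varrho(m_j')\\
\times\prod_{i<j}(\sq^{m_i}-\sq^{m_j})\prod_{i<j}(\sq^{m'_i}-\sq^{m'_j})\prod_{i,j}\big(1-Q_0\sq^{m_i+m_j'}\big),
\end{multline*}
where
\[
\varrho(m)=\sq^{(2\beta+1)m(m+1)/4+m/2}\prod_{l=1}^m\frac{1-Q_0\sq^{l-1}}{[\sq^l]}
\]
does not depend on $r,r'$. Form the square matrix with columns $l_0\le l\le l_1=l_0+r+r'-1$ and rows
\[
\sum_m\mathrm h_{m-i}(p)\varrho(m)\sq^{ml}\quad(0\le i<r),\qquad
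\sum_m\mathrm h_{m-j}(p')\varrho(m)(Q_0\sq^m)^{-l}\quad(0\le j<r'),
\]
where the $\mathrm h_m$ are the complete symmetric functions. By the Cauchy--Binet, Jacobi--Trudi and Vandermonde formulas, its determinant is a non-zero constant times the restricted sum $\hat\cZ$ evaluated at
\[
\big(Q_0\sq^{r+r'-1},\ \sq^{d((1+\beta)r+l_0)}p_d,\ \sq^{d((1+\beta)r'-l_1)}p'_d\big).
\]

Apply the Desnanot--Jacobi identity to the last row of each kind and the two outer columns. The arguments of the six determinants differ from their centre by $\pm$ the three shifts \eqref{eq:shifts}. So the products $X_i=\hat\cZ[D_i]\hat\cZ[-D_i]$ satisfy a non-trivial linear relation with coefficients independent of $p,p'$, modulo terms of degree at least $\min(r,r')$.

By \eqref{eq:strip}, $\hat\cZ=1+(1-Q)p_1/[\sq]+\cdots$. The constant term and the coefficient of $p_1$ force the relation to be $(1-Q)X_1=X_2-QX_3$. Let $r,r'\to\infty$. The series $\cZ|_{p=p'=0}=\exp(-\sum_dQ^d/(d[\sq^d]^2))$ satisfies $\cZ(\sq Q)\cZ(Q/\sq)=(1-Q)\cZ(Q)^2$. This proves the proposition in the setting of Step~1.

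\emph{Step 3: the general case.} Let $\cD_{Z_2}$ be the descendant potential of $Z_2$. A leaf of weight $\varpi$ over $P_\alpha$ is the insertion of the class of $P_\alpha$ divided by $\varpi-\psi$. Let $\mathbf t$ be a formal combination of such insertions plus $\theta\psi$, where $\theta$ is a class with formal restrictions $\theta_0,\theta_1$.

By the string and dilaton equations, $\log\cD_{Z_2}(\mathbf t+\ri uD)$ agrees with $\log\cZ[D]$ at $u_\alpha=u/(1-\theta_\alpha)$, except for two kinds of edgeless terms. The unstable genus-zero terms are affine in $D$. The terms without leaves have degree $0$, $1$ or $3$ in $D$. Hence
\[
\cD_{Z_2}(\mathbf t+\ri uD)\,\cD_{Z_2}(\mathbf t-\ri uD)=C\,\cZ[D]\cZ[-D]
\]
with $C$ independent of $D$. The proposition is thus equivalent to the corresponding bilinear equation for $\cD_{Z_2}$.

Step~2 proves that equation when $\theta=0$ and the leaves are special. Each of its coefficients involves finitely many fixed loci. On these, the $\psi$-classes are annihilated by a polynomial whose roots are rational multiples of $a_0-a_1$. Modulo such a polynomial, the functions $1/(w/d-\psi)$ span all polynomials in $\psi$, and so do the functions $1/(-w/d-\psi)$. The equation therefore holds for all $\mathbf t$.
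\end{proof}

\subsection{Proof of Theorem~\ref{thm:E}}
For $i\ge2$ we have $\mathrm w_i=0$, so by \eqref{eq:vertex} all vertices over $P_i$ are univalent. Edges joining two such vertices give a factor of $\sZ(\tau)$ that the shifts do not affect, since $\Xi(a_i)=0$. Every other graph is a graph over $\ell_{01}$ with leaves of weights $(a_\alpha-a_i)/d$. We absorb the edge and the far vertex of each leaf into its variable.

It remains to compare the weights with those of $Z_2$. Put $\sigma_\alpha=\ri^n\prod_{i\ge2}(a_\alpha-a_i)$. By Mumford's relation $\Lambda_g^\vee(w)\Lambda_g^\vee(-w)=(-w^2)^g$, a vertex of genus $g$ and valence $r$ over $P_\alpha$ gains a factor $\sigma_\alpha^{2g-2+2r}$. This amounts to setting $u_\alpha=u\sigma_\alpha$ and multiplying each flag by $\sigma_\alpha$.

Along $\ell_{01}$, each $i\ge2$ adds a summand $\mathcal O(1)\oplus\mathcal O(-1)$ with opposite weights. It multiplies an edge of degree $d$ by $(-1)^{d-1}/((a_0-a_i)(a_1-a_i))$. Together with the factor $\sigma_0\sigma_1$ from the two flags, the edge is multiplied by $(-1)^{nd}$.

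We thus obtain $\cZ$ with $Q$ replaced by $(-1)^nQ_{01}$. Since $\Xi(a_\alpha)=\ri u_\alpha$, adding $\Xi D$ to $\tau$ turns $\cZ$ into $\cZ[D]$. Now apply Proposition~\ref{prop:con}. \qed

\subsection{Proof of Theorem~\ref{thm:B} and Corollary~\ref{cor:F}}
Let $n=3$ and $\tau=ukH^2$, so that $Q_{01}=x_2^kQ$. Adding $\Xi D_1$ sends $(k,Q)$ to $(k+1,x_2^{1/2}Q)$. Adding $\Xi D_2$ or $\Xi D_3$ multiplies $Q$ by $(x_1/x_0)^{1/2}$ or $(y_1/y_0)^{1/2}$. Replace $Q$ by $x_2^{-1/2}Q$ and use $x_0x_1=y_0y_1=x_2^{-1}$. Theorem~\ref{thm:E} then says that $\mathsf T_m=\sZ_{m+1/2}$ satisfies
\begin{equation}\label{eq:oct}
\mathsf T_{m+1}(Q)\,\mathsf T_{m-1}(x_0x_1Q)=\mathsf T_m(x_0Q)\,\mathsf T_m(x_1Q)+x_2^mQ\,\mathsf T_m(y_0Q)\,\mathsf T_m(y_1Q).
\end{equation}
By Theorem~\ref{thm:A}, $\mathsf T_0=1=T_0$ and $\mathsf T_1=1+Q=T_1$.

We check that the $T_m$ satisfy the same recurrence. The diamond of order $m+1$ contains a concentric diamond of order $m-1$, and four diamonds of order $m$ centred at $(\pm1,0)$ and $(0,\pm1)$. Kuo's condensation theorem \cite[Thm.~5.5]{Kuo04} relates their tiling sums. As horizontal dominoes have weight $1$, it reads
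\[
T_{\mathrm{whole}}\,T_{\mathrm{centre}}=T_{\mathrm{left}}\,T_{\mathrm{right}}+\mathrm{wt}\cdot T_{\mathrm{top}}\,T_{\mathrm{bottom}},
\]
where $\mathrm{wt}=x_2^mQ$ is the product of the weights of the leftmost and rightmost dominoes.

Every row of a diamond has as many black as white squares, so every tiling has equally many vertical dominoes of the two kinds. Translating a diamond by $(X,Y)$ therefore multiplies $Q$ by $(x_0/x_1)^{X/2}(y_0/y_1)^{Y/2}$. Lowering its order by one multiplies $Q$ by $x_2^{-1/2}$. Kuo's identity thus becomes \eqref{eq:oct}, and $\mathsf T_m=T_m$ for all $m$. Formula \eqref{eq:closed} follows from Lemma~\ref{lem:exp}, because $\sum_m\mathsf p_{d,m}\,\xi^{m+1/2}=1$ for every $\xi$. This proves Theorem~\ref{thm:B}.

For the corollary, treat the $\xi$ as independent variables for a moment. The ring $\bZ[\xi^{\pm1/2},(\xi^{1/2}+\xi'^{1/2})^{-1}]$, with $\xi\neq\xi'$, is closed under divided differences. By Newton's interpolation formula it contains the $\mathsf p_{d,m}$. By \eqref{eq:oct}, $[Q^d]T_m$ is a homogeneous integer polynomial of degree $d(m-1)$ in the $x_i$ and $y_i$. After multiplication by $(x_0x_1x_2)^{d/2}=1$, the right-hand side of \eqref{eq:closed} has degree zero, so our normalisation of the weights plays no role. Hence all coefficients of $\sZ_0$ lie in the ring of the corollary.

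Each $\Omega_d$ then lies in this ring tensored with $\bQ$. Expand all fractions as Laurent series, using a lexicographic order on the characters. The plethystic logarithm preserves integrality of such series. Clearing denominators shows that the numerator of $\Omega_d$ has integer coefficients. \qed

\end{document}
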